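\documentclass{amsart}
\usepackage{amscd,amssymb,amsmath}
\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}
\newcommand\K{\mathcal K}
\newcommand\HH{\mathcal H}
\newcommand\FF{\mathbf F}
\newcommand\MM{\mathcal M}
\newcommand\Ga{\Gamma}
\newcommand\rtm{\rtimes_{\max}}
\newcommand\rtr{\rtimes_{\mathrm{red}}}
\newcommand\cmx{C^*_{\max}(X)}
\newcommand\Kt{K^{\mathrm{top}}_*}
\newcommand\Ind{\operatorname{Ind}}
\newcommand\ev{\operatorname{ev}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\title[The maximal Roe algebra of a box space]
{$K$-theory for the maximal Roe algebra of a box space: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
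\begin{abstract}
Oyono-Oyono and Yu identified the maximal coarse assembly map of a box space
$X$ of a residually finite group, up to a copy of $\Z$, with the maximal
Baum-Connes assembly map of the group with coefficients in
$\ell^\infty(X,\K)/C_0(X,\K)$. We give a short proof of their theorem. We show
directly that a Kasparov cycle over $\ell^\infty(X,\K)$ amounts to a bounded
family of Fredholm modules indexed by $X$. The two assembly maps then compute
the index of the same operator.
\end{abstract}
\maketitle
\begin{flushleft}{\it Keywords: Assembly Maps, Box Spaces, Expanders,
Kasparov Theory, Maximal Roe Algebras}\end{flushleft}
\tableofcontents

\section{Introduction}

This paper concerns the $K$-theory of the maximal Roe algebra of a box space.
Elliptic operators on a noncompact space have indices in the $K$-theory of its
Roe algebra, and the coarse Baum-Connes conjecture predicts that an assembly
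map computes this $K$-theory. The prediction is correct for spaces of bounded
geometry that embed coarsely in Hilbert space \cite{yu00}, and it fails for
certain expanders \cite{hls}. Gong, Wang and Yu \cite{gwy} introduced a maximal
Roe algebra, and Oyono-Oyono and Yu \cite{oy} found that its assembly map is an
isomorphism for some of these same expanders. Our aim is a short proof of the
comparison theorem behind their result.

Let $\Ga$ be a finitely generated group, let $\Ga_0\supset\Ga_1\supset\cdots$
be normal subgroups of finite index with trivial intersection, and let
$X=\coprod_i\Ga/\Ga_i$. The theorem says that the maximal coarse assembly map
of $X$, after a copy of $\Z$ is factored out of its source and target in degree
zero, is the maximal Baum-Connes assembly map of $\Ga$ with coefficients in
$\ell^\infty(X,\K)/C_0(X,\K)$. So one map is injective, surjective or bijective
exactly when the other is. This is Theorem \ref{thm-main} below, which gathers
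Corollary 2.11 and Theorems 4.8, 4.16, 4.17 and 4.23 of \cite{oy}. We do not
treat the quantitative assembly maps of the last section of \cite{oy}.

The original proof joins the two left hand sides by a chain of six maps. One of
them comes from a product formula in equivariant $KK$-theory, obtained from
uniform estimates on homotopies and an induction over skeleta. The chain is
then compared with assembly by means of ample equivariant modules and
propagation estimates on coverings. A second route uses groupoids. Skandalis,
Tu and Yu \cite[Lemma 4.7]{sty}, following Yu \cite{yu95}, identified coarse
assembly with assembly for the coarse groupoid, and Finn-Sell and Wright
\cite{fw} identified the boundary of that groupoid, for a box space, with
$(\beta X\setminus X)\rtimes\Ga$. This route needs $KK$-theory for groupoids,
and its first step is already a comparison of the kind to be proved. Related
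results have been obtained with localization algebras \cite{wy,cwy} and in
algebraic $K$-theory \cite{ze}.

Our proof rests on the fact that every bounded family of compact operators is a
single rank one operator over $\ell^\infty(X,\K)$. Consequently a bounded
family of Fredholm modules indexed by $X$, with no further uniformity, has both
a sum, which is a Fredholm module, and a product, which is a cycle over
$\ell^\infty(X,\K)$. Exchanging the two gives an isomorphism
$$KK^\Ga_*(C,\ell^\infty(X,\K))\cong K^*(C_0(X,C)\rtm\Ga)$$
for every separable $\Ga$-algebra $C$. No cell structure and no estimate is
involved. Since both directions are explicit, compatibility with assembly can
be read off from the formulas.

The use of $\ell^\infty(X,\K)$, and of evaluation at points to pass to
$K$-homology, goes back to \cite{yu95,sty}. The exact sequence of Proposition
\ref{prop-ext}, the argument of Lemma \ref{lem-ses} and the lifting of
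simplices in Lemma \ref{lem-rips} follow \cite{oy}, and are proved again here.
What we add is the direct proof of the isomorphism above and the resulting
comparison of indices. Besides the definitions of the assembly maps, the proof
of the theorem quotes only general facts, all used in some form in \cite{oy}:
homotopy invariance of $K$-homology, Morita equivalence for free proper
actions, and exactness and continuity of maximal crossed products and of
$\Kt(\Ga,-)$.

Section \ref{sec-roe} treats the maximal Roe algebra and recalls its assembly
map. Section \ref{sec-bc} recalls the Baum-Connes assembly map and proves the
isomorphism above. Section \ref{sec-lhs} compares the two maps and gives
applications.

\section{$K$-theory of the maximal Roe algebra}\label{sec-roe}

\subsection{The maximal Roe algebra of a box space}

Let $\Ga$ and $(\Ga_i)$ be as in the introduction, and let $|\cdot|$ be a word
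length. The group acts by left translation on $X_i=\Ga/\Ga_i$ and on
$X=\coprod_i X_i$. We give $X$ a metric such that
$d(x,y)=\min\{|g|:gx=y\}$ on each $X_i$ and $d(X_i,X_j)\geq i+j$ for $i\neq j$.
(On $X_i$, inversion turns this metric into the quotient of the left invariant
word metric.) Write $X_{<n}=\coprod_{i<n}X_i$ and
$X_{\geq n}=X\setminus X_{<n}$. Call $n$ \emph{$r$-large} if $n>r$ and no
$g\neq e$ with $|g|\leq 3r$ fixes a point of $X_{\geq n}$. For fixed $r$, this
holds for all but finitely many $n$.

Let $H$ be a separable infinite dimensional Hilbert space, let $\K=\K(H)$, and
set
$$J=C_0(X,\K),\qquad B=\ell^\infty(X,\K),\qquad A=B/J,\qquad
M=\ell^\infty(X,\mathcal L(H)).$$
Let $\tau:B\to A$ be the quotient map. We write $u_g$ for the canonical
unitaries of a crossed product.

Let $\C[X]$ be the $*$-algebra of finite propagation operators on
$\ell^2(X,H)$ with compact matrix entries. Its enveloping $C^*$-algebra is the
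maximal Roe algebra $\cmx$ \cite{gwy}. Every finite propagation operator is a
multiplier of $\cmx$: by bounded geometry it is a linear combination of finite
propagation unitaries $w$, and $(wT)^*(wT)=T^*T$ in $\C[X]$. Thus the formula
$$(\pi(bu_g)\xi)(x)=b(x)\,\xi(g^{-1}x)$$
defines a homomorphism $\pi$ from $M\rtm\Ga$ to the multipliers of $\cmx$,
which sends the ideal $B\rtm\Ga$ into $\cmx$.

\begin{proposition}\label{prop-ext}
There is an exact sequence
$$0\longrightarrow\K(\ell^2(X,H))\longrightarrow\cmx
\stackrel{\sigma}{\longrightarrow}A\rtm\Ga\longrightarrow0$$
such that $\sigma\circ\pi=\tau\rtm\Ga$ on $B\rtm\Ga$.
\end{proposition}

\begin{proof}
Let $\C_f[X]\subset\C[X]$ be the ideal of operators with finitely many nonzero
entries. It is an increasing union of $C^*$-algebras, so it has a unique
$C^*$-norm and its closure in $\cmx$ is $\K(\ell^2(X,H))$.

If $n$ is $r$-large and $x\in X_{\geq n}$, then $g\mapsto g^{-1}x$ is a
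bijection between the balls of radius $r$ about $e$ and about $x$. Hence,
modulo $\C_f[X]$, each $T\in\C[X]$ of propagation at most $r$ has the form
$\pi(\sum_{|g|\leq r}b_gu_g)$, and necessarily $b_g(x)=T_{x,g^{-1}x}$ for all
but finitely many $x$. So $\pi$ induces an isomorphism of $*$-algebras
$$C_c(\Ga,B)/C_c(\Ga,C_c(X,\K))\cong\C[X]/\C_f[X].$$
Their enveloping $C^*$-algebras are $(B\rtm\Ga)/(J\rtm\Ga)=A\rtm\Ga$ and
$\cmx/\K(\ell^2(X,H))$.
\end{proof}

\begin{lemma}\label{lem-ses}
Let $h_*$ be a functor on $\Ga$-algebras that commutes with countable direct
sums and takes extensions to six-term exact sequences. Then
$$0\longrightarrow h_*(J)\longrightarrow h_*(B)
\stackrel{\tau_*}{\longrightarrow}h_*(A)\longrightarrow0$$
is exact.
\end{lemma}

\begin{proof}
We have $J=\bigoplus_iJ_i$ with $J_i=C(X_i,\K)$. The restriction maps
$B\to J_i$ give a composition
$\bigoplus_ih_*(J_i)=h_*(J)\to h_*(B)\to\prod_ih_*(J_i)$, which is the
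inclusion. So $h_*(J)\to h_*(B)$ is injective and the boundary maps vanish.
\end{proof}

\begin{corollary}\label{cor-bottom}
The sequence
$$0\longrightarrow K_*(\C)\longrightarrow K_*(\cmx)
\stackrel{\sigma_*}{\longrightarrow}K_*(A\rtm\Ga)\longrightarrow0$$
is exact, where $1\in K_0(\C)$ goes to the class of a rank one projection.
\end{corollary}

\begin{proof}
By Lemma \ref{lem-ses} for $K_*(-\rtm\Ga)$, the map $\sigma_*\pi_*$ is onto in
both degrees. So $\sigma_*$ is onto, and the boundary maps of the extension in
Proposition \ref{prop-ext} vanish.
\end{proof}

\subsection{The coarse assembly map}

Cycles are graded in degree $0$ and ungraded in degree $1$, and their operators
are taken to be self-adjoint. The grading is left out of the notation.

Let $I$ be an ideal in a $C^*$-algebra $N$, let $q\in N$ be a projection, and
let $G\in qNq$ be self-adjoint with $G^2-q\in I$. In degree $0$, a grading
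operator in $qNq$ that anticommutes with $G$ is also given. These data have an
index $\Ind(q,G)\in K_*(I)$, the class of the cycle $(qI,G)$. It is natural for
homomorphisms of pairs $(N,I)$.

The Rips complex $P_r(X)$ consists of the probability measures on $X$ whose
support has diameter at most $r$. Put
$KX_*=\varinjlim_rK_*(P_r(X))$. Let $(\HH,\rho,F)$ be a nondegenerate Fredholm
module over $C_0(P_r(X))$, and let $1_x$ be the projection of $\ell^2(X,H)$
onto its $x$-th summand. An isometry $V:\HH\to\ell^2(X,H)$ \emph{covers} the
coarse equivalence $P_r(X)\to X$ if there is $R$ such that $1_xV\rho(f)=0$
whenever $f$ vanishes on the measures supported within distance $R$ of $x$.
Such isometries exist, and $F$ can be chosen in its class so that $VFV^*$ has
finite propagation. The maximal coarse assembly map
$\mu_X:KX_*\to K_*(\cmx)$ is given, for any such choices, by
\begin{equation}\label{eq-coarse}
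\mu_X[\HH,\rho,F]=\Ind(VV^*,VFV^*);
\end{equation}
see \cite{hr,gwy}. It is customary to take $\rho$ ample, but adding an ample
degenerate module changes neither side of \eqref{eq-coarse}.

The inclusion of a vertex gives a map $\kappa:K_*(\C)\to KX_*$, independent of
the vertex. By \eqref{eq-coarse}, $\mu_X\kappa(1)$ is the class of a rank one
projection.

\section{The Baum-Connes assembly map and its left hand side}\label{sec-bc}

\subsection{Cycles and cores}

Let $C$ and $D$ be $\Ga$-algebras, with $C$ separable. The group
$KK^\Ga_*(C,D)$ is defined by cycles on countably generated Hilbert
$D$-modules. It is the direct limit of the groups $KK_*^\Ga(C,D')$ over the
separable invariant subalgebras $D'\subset D$; see for instance \cite{aas}.

We recall the standard way to dispense with countable generation. Let $E$ be
any equivariant Hilbert $D$-module, with an equivariant representation $\phi$
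of $C$ and a self-adjoint operator $F$ such that
\begin{equation}\label{eq-cycle}
[\phi(a),F],\qquad\phi(a)(F^2-1),\qquad\phi(a)(g(F)-F)
\qquad(a\in C,\ g\in\Ga)
\end{equation}
are compact. A \emph{core} is a countably generated closed submodule $E'$,
stable under $\phi(C)$, $F$, $\Ga$ and the grading, such that the operators
\eqref{eq-cycle} lie in the closed span of the rank one operators
$\theta_{\xi,\eta}$ with $\xi,\eta\in E'$. Since $C$ is separable and $\Ga$ is
countable, every countable subset of $E$ lies in a core. In particular any two
cores lie in a third. If $E'\subset E''$ are cores, then
$\{\xi\in C([0,1],E''):\xi(0)\in E'\}$ is a homotopy between them. So all cores
have the same class in $KK_*^\Ga(C,D)$, which we call the class of the cycle
$(E,\phi,F)$.

This class is additive and vanishes on degenerate cycles. It is invariant under
operator homotopy, because a norm continuous path $(F_t)$ has a common core.
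It is also unchanged by \emph{compression} to $(PE,\phi,PFP)$, where $P$ is an
invariant even projection with $\phi(a)P=\phi(a)$ for all $a$. Indeed
$\phi(a)(F-PFP)=[\phi(a),F](1-P)$ is compact, so the segment from $F$ to $PFP$
is an operator homotopy.

\subsection{The maximal assembly map}

Let $P_r(\Ga)$ be the Rips complex for the metric $|g^{-1}h|$. The function
$c(z)=z(e)^{1/2}$ on $P_r(\Ga)$ has compact support, and its translates
$g(c)(z)=z(g)^{1/2}$ satisfy $\sum_gg(c)^2=1$. Hence
$$p=\sum_{|g|\leq r}c\,g(c)\,u_g\in C_0(P_r(\Ga))\rtm\Ga$$
is a projection. The left hand side and the maximal assembly map are
$$\Kt(\Ga,D)=\varinjlim_rKK_*^\Ga(C_0(P_r(\Ga)),D),\qquad
\mu_{\Ga,D}(y)=[p]\otimes j_\Ga(y),$$
where $j_\Ga$ is Kasparov's descent \cite{ka,ec}. Explicitly, if $q$ is the
projection by which $p$ acts on $E\rtm\Ga$, then
\begin{equation}\label{eq-bc}
\mu_{\Ga,D}[E,\phi,F]=[\,q(E\rtm\Ga),\,qFq\,]\in K_*(D\rtm\Ga).
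\end{equation}
The map $\xi\mapsto\sum_g\phi(c)g(\xi)u_g$ identifies this with the description
used in \cite{oy}. Formula \eqref{eq-bc} holds for arbitrary $E$, since the
construction takes cores to cores.

The map $\mu_{\Ga,D}$ is natural in $D$. The functor $\Kt(\Ga,-)$ takes every
equivariant extension to a six-term exact sequence and commutes with countable
direct limits \cite[Sections 4 and 7]{ce}. These properties pass from separable
to arbitrary coefficients by taking limits over separable subalgebras. In
particular Lemma \ref{lem-ses} applies to $\Kt(\Ga,-)$.

\subsection{The left hand side with coefficients in $\ell^\infty(X,\K)$}

In this subsection $X$ may be any countable $\Ga$-set, $B=\ell^\infty(X,\K)$,
and $C$ is any separable $\Ga$-algebra. Put $C_X=C_0(X,C)\rtm\Ga$.

We use Kasparov's homotopy invariance theorem in the following form: the
$K$-homology $K^*(C_X)=KK_*(C_X,\C)$ is the abelian group generated by the
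unitary equivalence classes of Fredholm modules, subject only to additivity and
to invariance under operator homotopy \cite[Section 18.5]{bl},
\cite[Chapter 8]{hr}.

\begin{definition}
A \emph{field} $\FF$ consists of separable Hilbert spaces $(\HH_x)_{x\in X}$,
representations $\rho_x$ of $C$ on $\HH_x$, a bounded family of self-adjoint
operators $F_x$ on $\HH_x$, and a unitary representation $U$ of $\Ga$ on
$\bigoplus_x\HH_x$. We require that $U_g\HH_x=\HH_{gx}$, that
$U_g\rho_x(a)U_g^*=\rho_{gx}(g(a))$, and that the operators
\begin{equation}\label{eq-field}
[\rho_x(a),F_x],\qquad\rho_x(a)(F_x^2-1),\qquad
\rho_x(a)(U_gF_{g^{-1}x}U_g^*-F_x)
\end{equation}
be compact, for all $a$, $g$ and $x$. In degree $0$ the $\HH_x$ are graded,
with $F_x$ odd and $\rho_x(a)$, $U_g$ even.
\end{definition}

A field has a \emph{sum}. The algebra $C_X$ is densely spanned by the elements
$(a\otimes\delta_x)u_g$, which act on $\bigoplus_x\HH_x$ by $\rho_x(a)U_g$.
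Compactness of \eqref{eq-field} says exactly that $\bigoplus_xF_x$ makes this
representation a Fredholm module. Let $\Sigma\FF\in K^*(C_X)$ be its class.

A field also has a \emph{product}. The bounded families $\xi=(\xi_x)$ of
compact operators $\xi_x:H\to\HH_x$ form an equivariant Hilbert $B$-module
$E_\FF$, with
$$\langle\xi,\eta\rangle(x)=\xi_x^*\eta_x,\qquad
g(\xi)_x=U_g\,\xi_{g^{-1}x}.$$
Every bounded family of compact operators $k_x\in\K(\HH_x)$ acts on $E_\FF$ as
a rank one operator. To see this, take polar decompositions $k_x=w_x|k_x|$ and
isometries $s_x:\HH_x\to H$. Then $(k_x)=\theta_{\xi,\eta}$ for
$$\xi_x=w_x|k_x|^{1/2}s_x^*,\qquad\eta_x=|k_x|^{1/2}s_x^*.$$
Applied to \eqref{eq-field}, this shows that $(E_\FF,(\rho_x),(F_x))$ is a
cycle. Let $\Pi\FF\in KK_*^\Ga(C,B)$ be its class.

\begin{proposition}\label{prop-key}
Every element of $KK^\Ga_*(C,B)$ is the product of a field, and
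$\Pi\FF\mapsto\Sigma\FF$ is a well defined isomorphism
$$\Theta:KK^\Ga_*(C,B)\longrightarrow K^*(C_X).$$
\end{proposition}

\begin{proof}
\emph{From cycles to fields.} A countably generated cycle $(E,\phi,F)$ has a
field of fibres $\FF(E)$, given by
$$\HH_x=E\otimes_{\ev_x}H,\quad\rho_x=\phi\otimes1,\quad F_x=F\otimes1,\quad
U_g(\xi\otimes h)=g(\xi)\otimes h.$$
The operators \eqref{eq-field} are compact because $B$ acts on $H$ by compact
operators. The same formulas, with $C([0,1],H)$ in place of $H$, take a
homotopy of cycles to a homotopy of sums. So $\Theta[E]=\Sigma\FF(E)$ defines a
homomorphism.

Sending $\xi\in E$ to the family of operators $h\mapsto\xi\otimes h\in\HH_x$
preserves inner products and all the other structure. It embeds $E$ in
$E_{\FF(E)}$ as a core, so that $[E]=\Pi\FF(E)$. Conversely, given a field
$\FF$, choose $\xi\in E_\FF$ such that every $\xi_x$ has dense range. A core
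containing $\xi$ has field of fibres $\FF$, through
$\eta\otimes h\mapsto\eta_xh$. Hence
\begin{equation}\label{eq-theta}
\Theta(\Pi\FF)=\Sigma\FF.
\end{equation}

\emph{From Fredholm modules to fields.} Let $\MM=(\HH,\rho,F)$ be a Fredholm
module over $C_X$. Put $\rho_x(a)=\rho(a\otimes\delta_x)$, let $P_x$ be the
projection onto $\HH_x=\overline{\rho_x(C)\HH}$, and put $F_x=P_xFP_x$. The
essential subspace of $\rho$ is $\bigoplus_x\HH_x$, and $\Ga$ acts on it. Since
$$\rho_x(a)\Big(F-\bigoplus_yF_y\Big)=[\rho_x(a),F](1-P_x)$$
is compact, replacing $F$ by $\bigoplus_yF_y$ gives a Fredholm module in the
same class. We thus obtain a field $\FF(\MM)$ with $[\MM]=\Sigma\FF(\MM)$.

The assignment $\MM\mapsto\Pi\FF(\MM)$ respects unitary equivalences and direct
sums. It respects operator homotopies too, since a norm continuous path $F_t$
gives a norm continuous path $(P_xF_tP_x)_{x\in X}$ on $E_{\FF(\MM)}$. So it
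defines a homomorphism $\Lambda:K^*(C_X)\to KK^\Ga_*(C,B)$. If $\MM$ is the sum
of a field $\FF$, then the product of $\FF(\MM)$ is the compression of the
product of $\FF$ by the projection $(P_x)_{x\in X}$. Hence
\begin{equation}\label{eq-lambda}
\Lambda(\Sigma\FF)=\Pi\FF.
\end{equation}

We have seen that every class in $KK_*^\Ga(C,B)$ is a product and every class
in $K^*(C_X)$ is a sum. By \eqref{eq-theta} and \eqref{eq-lambda}, the maps
$\Theta$ and $\Lambda$ are inverse to each other.
\end{proof}

By construction, $\Theta$ is natural in $C$ and respects decompositions of $X$
into two invariant subsets.

\begin{remark}
Infinitely many separate homotopies need not combine into a homotopy over $B$,
which is why uniform estimates occur in \cite[Section 3.3]{oy}. The proof above
never combines homotopies. It uses operator homotopies of a single Fredholm
module over $C_X$, and these are automatically uniform in $x$.
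\end{remark}

\section{The left hand side for a box space}\label{sec-lhs}

We return to the box space $X$. We shall construct a map
$\Phi:\Kt(\Ga,B)\to KX_*$, show that it is an isomorphism up to the
contribution of finite subsets of $X$, and check that it is compatible with
assembly.

\subsection{Rips complexes}

The map
$$\nu:P_r(\Ga)\times X\longrightarrow P_r(X),\qquad
\nu(z,x)=\sum_gz(g)\,\delta_{g^{-1}x},$$
is continuous and invariant under the diagonal action of $\Ga$. It sends
$P_r(\Ga)\times X_i$ into $P_r(X_i)$.

\begin{lemma}\label{lem-rips}
If $n$ is $r$-large, then $\Ga$ acts freely on $P_r(\Ga)\times X_{\geq n}$, and
$\nu$ induces a homeomorphism from the quotient onto $P_r(X_{\geq n})$.
\end{lemma}

\begin{proof}
Let $m\in P_r(X_{\geq n})$ and fix $x$ in its support. Each point of the
support is $g^{-1}x$ for a unique $g$ with $|g|\leq r$. For two such points we
have $kg^{-1}x=h^{-1}x$ with $|k|\leq r$. Then $hkg^{-1}$ fixes $x$ and has
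length at most $3r$, so $h^{-1}g=k$ has length at most $r$. Hence there is
exactly one $z\in P_r(\Ga)$ with $z(e)>0$ and $\nu(z,x)=m$.

If also $\nu(z',x')=m$, choose $g$ with $z'(g)>0$ and $g^{-1}x'=x$. By
uniqueness $g^{-1}(z',x')=(z,x)$, so $\nu^{-1}(m)$ is a single orbit. An
element fixing $(z,x)$ lies in the support of $z$, so it has length at most
$r$; as it fixes $x$, it is trivial. Finally, the induced continuous bijection
is a homeomorphism because each $(P_r(\Ga)\times X_i)/\Ga$ is compact and the
$P_r(X_i)$, $i\geq n$, are open in $P_r(X_{\geq n})$.
\end{proof}

\subsection{Construction of $\Psi$}

Take $C=C_0(P_r(\Ga))$, so that $C_X=C_0(P_r(\Ga)\times X)\rtm\Ga$. For
$f\in C_0(P_r(X))$, the invariant function $f\circ\nu$ is a central multiplier
of $C_X$. We therefore have a homomorphism
$$\iota:C_0(P_r(X))\longrightarrow C_X,\qquad\iota(f)=(f\circ\nu)\,p.$$
Its values lie in $C_X$ because $c$ has compact support and a compact subset of
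$P_r(X)$ meets only finitely many $P_r(X_i)$. Set
$$\Phi_r=\iota^*\circ\Theta:KK_*^\Ga(C_0(P_r(\Ga)),B)\longrightarrow
K_*(P_r(X)).$$
The formulas for $c$ and $\nu$ do not depend on $r$, so the $\Phi_r$ define a
map $\Phi:\Kt(\Ga,B)\to KX_*$.

We use Green's theorem \cite{gr}: if $\Ga$ acts freely and properly on a second
countable locally compact space $W$, and $p$ is the projection associated with
a cut-off function, then $f\mapsto fp$ identifies $C_0(W/\Ga)$ with a full
corner of $C_0(W)\rtm\Ga$. In particular this map induces an isomorphism in
$K$-homology.

\begin{proposition}\label{prop-lhs}
The map $\Phi$ induces an isomorphism
$$\Kt(\Ga,B)/\Kt(\Ga,J)\longrightarrow KX_*/\kappa(K_*(\C)).$$
\end{proposition}

\begin{proof}
Let $n$ be $r$-large. Then $P_r(X)=P_r(X_{<n})\sqcup P_r(X_{\geq n})$ and
$B=B_{<n}\oplus B_{\geq n}$, where $B_{<n}=C(X_{<n},\K)$. The map $\Phi_r$
respects these decompositions. On the second summands $\Theta$ is an
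isomorphism by Proposition \ref{prop-key}, and $\iota^*$ is an isomorphism by
Lemma \ref{lem-rips} and Green's theorem. So $\Phi_r$ induces an isomorphism
$$\frac{KK_*^\Ga(C_0(P_r(\Ga)),B)}{KK_*^\Ga(C_0(P_r(\Ga)),B_{<n})}
\longrightarrow\frac{K_*(P_r(X))}{K_*(P_r(X_{<n}))}.$$
The pairs $(r,n)$ with $n$ being $r$-large are cofinal among all pairs, and we
pass to the direct limit. The denominator on the left becomes
$\varinjlim_n\Kt(\Ga,B_{<n})=\Kt(\Ga,J)$. The denominator on the right becomes
the $K$-homology of a point, since for fixed $n\geq1$ the complex $P_r(X_{<n})$
is a simplex when $r$ is large.
\end{proof}

By Lemma \ref{lem-ses}, $\tau_*$ identifies the first quotient in the
proposition with $\Kt(\Ga,A)$. We obtain a surjection
$$\Psi:KX_*\longrightarrow\Kt(\Ga,A)\qquad\text{with}\qquad
\ker\Psi=\kappa(K_*(\C)),\quad\Psi\circ\Phi=\tau_*.$$

\subsection{Compatibility with assembly}

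\begin{proposition}\label{prop-comp}
We have $\mu_X\circ\Phi=\pi_*\circ\mu_{\Ga,B}$.
\end{proposition}

\begin{proof}
Let $y=\Pi\FF$, where $\FF$ is a field for $C=C_0(P_r(\Ga))$. After adding the
degenerate field with fibres $H$, zero representations and zero operators, we
may identify every $\HH_x$ with $H$. Then $E_\FF=B$. The families
$\phi(a)=(\rho_x(a))$ and $F=(F_x)$, as well as the grading, belong to $M$, and
$U_g=\pi(v_gu_g)$ for unitaries $v_g\in M$. So $E_\FF\rtm\Ga=B\rtm\Ga$, and $p$
acts on this module by the projection
$$q=\sum_{|g|\leq r}\phi(c\,g(c))\,v_gu_g\in M\rtm\Ga.$$
By \eqref{eq-bc}, $\mu_{\Ga,B}(y)=\Ind(q,qFq)$.

On the other hand, $\Theta(y)=\Sigma\FF$ is the class of
$(\ell^2(X,H),\rho,\pi(F))$, where $\rho$ is the representation of $C_X$
defined by $\FF$. Writing $\nu_x=\nu(\cdot,x)$, we have
\begin{equation}\label{eq-row}
1_x\,\rho(\iota(f))=\sum_{|g|\leq r}
\rho_x\big((f\circ\nu_x)\,c\,g(c)\big)\,U_g .
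\end{equation}
If $f=1$ on the compact set $\nu_x(\operatorname{supp}c)$, this equals
$1_x\pi(q)$. So the essential subspace of $\rho\circ\iota$ is the range of
$\pi(q)$, and by compression $\Phi_r(y)$ is the class of
$$\big(\pi(q)\ell^2(X,H),\ \rho\circ\iota,\ \pi(qFq)\big).$$
When $c(z)\neq0$, the measure $\nu_x(z)$ has $x$ in its support. Hence
\eqref{eq-row} is zero if $f$ vanishes on the measures supported within
distance $r$ of $x$. This says that the inclusion of $\pi(q)\ell^2(X,H)$ in
$\ell^2(X,H)$ covers the coarse equivalence $P_r(X)\to X$. As $\pi(qFq)$ has
finite propagation, \eqref{eq-coarse} gives
$$\mu_X(\Phi(y))=\Ind(\pi(q),\pi(qFq))=\pi_*\Ind(q,qFq)
=\pi_*\mu_{\Ga,B}(y).\qedhere$$
\end{proof}

The main theorem follows.

\begin{theorem}[Oyono-Oyono and Yu]\label{thm-main}
Let $\Ga$ be a finitely generated group, let $\Ga_0\supset\Ga_1\supset\cdots$
be normal subgroups of finite index with trivial intersection, and put
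$X=\coprod_i\Ga/\Ga_i$ and $A=\ell^\infty(X,\K)/C_0(X,\K)$. There is a
commutative diagram with exact rows
$$\begin{CD}
0@>>>K_*(\C)@>{\kappa}>>\varinjlim_rK_*(P_r(X))@>{\Psi}>>\Kt(\Ga,A)@>>>0\\
@.@|@VV{\mu_X}V@VV{\mu_{\Ga,A}}V\\
0@>>>K_*(\C)@>>>K_*(\cmx)@>{\sigma_*}>>K_*(A\rtm\Ga)@>>>0,
\end{CD}$$
where $K_0(\C)=\Z$ and $K_1(\C)=0$. In each degree, $\mu_X$ and $\mu_{\Ga,A}$
have isomorphic kernels and isomorphic cokernels. In particular, $\mu_X$ is
injective, surjective or bijective if and only if $\mu_{\Ga,A}$ has the same
property.
\end{theorem}

\begin{proof}
The bottom row is Corollary \ref{cor-bottom}. The left square commutes because
$\mu_X\kappa(1)$ is the class of a rank one projection. Therefore $\kappa$ is
injective, and the top row is exact by the construction of $\Psi$.

By Proposition \ref{prop-lhs}, the images of $\kappa$ and $\Phi$ generate
$KX_*$. Both compositions in the right square vanish on the image of $\kappa$.
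On the image of $\Phi$, Propositions \ref{prop-comp} and \ref{prop-ext} give
$$\sigma_*\mu_X\Phi=\sigma_*\pi_*\mu_{\Ga,B}=(\tau\rtm\Ga)_*\mu_{\Ga,B}
=\mu_{\Ga,A}\tau_*=\mu_{\Ga,A}\Psi\Phi.$$
So the right square commutes, and the snake lemma gives the remaining
assertions.
\end{proof}

\begin{remark}
We used that the $\Ga_i$ are normal and nested only to know that each
$g\neq e$ fixes finitely many points of $X$. The theorem holds for any sequence
of finite Schreier graphs of $\Ga$ with this property.
\end{remark}

\subsection{Applications}

We recover two consequences drawn in \cite{oy}. The group $\Ga$ satisfies the
\emph{strong Baum-Connes conjecture} if the unit of $KK^\Ga_0(\C,\C)$ factors
through a proper $\Ga$-algebra. Groups with the Haagerup property do so
\cite{hk}.

\begin{corollary}
If $\Ga$ satisfies the strong Baum-Connes conjecture, then $\mu_X$ is an
isomorphism.
\end{corollary}

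\begin{proof}
Under this hypothesis $\mu_{\Ga,D}$ is bijective for every separable
$\Ga$-algebra $D$ \cite{tu}. Passing to the direct limit, it is bijective for
$D=A$.
\end{proof}

This applies, for example, to the expander formed by the quotients
$SL_2(\Z/3^i\Z)$ of $SL_2(\Z)$.

\begin{corollary}
If the reduced assembly map $\Kt(\Ga,A)\to K_*(A\rtr\Ga)$ is injective, then so
is the usual coarse assembly map $KX_*\to K_*(C^*(X))$. This is the case when
$\Ga$ embeds coarsely in Hilbert space.
\end{corollary}

\begin{proof}
For $b=\sum b_gu_g\in C_c(\Ga,B)$, the norm of its image in $A\rtr\Ga$ is
$$\sup_{S\subset\Ga\text{ finite}}\ \limsup_{x\to\infty}
\big\|\big(b_{st^{-1}}(sx)\big)_{s,t\in S}\big\|.$$
For all but finitely many $x$, this matrix is the compression of $\pi(b)$ to
$\ell^2(Sx,H)$, and this remains so if an element of $\C_f[X]$ is added to
$\pi(b)$. Hence $\sigma$ descends to a map $C^*(X)\to A\rtr\Ga$. By Theorem
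\ref{thm-main} and the hypothesis, the kernel of the usual coarse assembly map
lies in the image of $\kappa$.

It remains to see that $K_*(\C)\to K_*(C^*(X))$ is injective. Put
$\K_X=\K(\ell^2(X,H))$ and $\K_i=\K(\ell^2(X_i,H))$, and let
$D=C^*(X)\cap\prod_i\K_i$. Then $C^*(X)=D+\K_X$ and
$D\cap\K_X=\bigoplus_i\K_i$. The argument of Lemma \ref{lem-ses} shows that
$K_*(D)\to K_*(C^*(X)/\K_X)$ is onto. This map factors through $K_*(C^*(X))$,
so $K_*(\K_X)\to K_*(C^*(X))$ is injective.

Finally, if $\Ga$ embeds coarsely in Hilbert space, its reduced assembly map is
injective for all separable coefficients \cite{sty}, hence for $A$ by passing
to the direct limit.
\end{proof}

\end{document}
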